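\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\I}{\mathcal I}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Ascend}{\textsc{Ascend}}
\newcommand{\Top}{\mathrm{top}}

\begin{document}
\title{\bfseries On the Price of Approximate Envy-Freeness in Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scheduling of indivisible jobs on $m$ unrelated machines that are paid for their work. Insisting that no machine envies another can force the makespan to be $\Omega(\log m/\log\log m)$ times the optimum~\cite{CFFKO12}. Feldman, Garg, Narayan, and Ponitka~\cite{FGNP25} asked whether a constant factor is possible under $\alpha$-envy-freeness, in which each machine discounts its own load by a constant $\alpha<1$. We answer this question affirmatively for every $\alpha\in(0,1)$ and determine the factor exactly: some $\alpha$-envy-free outcome has makespan at most $\frac{1}{1-\alpha}$ times the optimum, and no smaller factor is valid in general. In polynomial time we obtain the factor $\frac{2}{1-\alpha}+6$, whereas any factor below $\frac{3}{2(1-\alpha)}$ is NP-hard to achieve.

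The upper bounds rest on the pure markets of Barman and Krishnamurthy~\cite{BK19}. We sell the jobs in a market with price ceilings, make its equilibrium integral by perturbing the capacities of the machines, and read the payments off the equilibrium. The method also gives a constant factor for every monotone symmetric norm of the loads.
\end{abstract}

\section{Introduction}
Makespan minimization on unrelated machines is a basic model for dividing work. There are $m$ machines and a set of indivisible jobs, each job has a cost on each machine, and the goal is to minimize the largest load. Lenstra, Shmoys, and Tardos~\cite{LST90} gave a $2$-approximation for this problem and showed that factors below $3/2$ are NP-hard. When the machines are agents, one also wants the division to be fair. Since the jobs are indivisible, this generally requires payments. A schedule with payments is \emph{envy-free} if no machine would rather have the jobs and the payment of another machine.

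Hartline et al.~\cite{HIMSZ08} initiated the study of how much envy-freeness costs in terms of makespan. Cohen et al.~\cite{CFFKO12} showed that a factor of $O(\log m)$ always suffices and that a factor of $\Omega(\log m/\log\log m)$ can be necessary. Thus, no guarantee independent of the number of machines is compatible with exact envy-freeness.

Feldman et al.~\cite{FGNP25} examined weaker requirements. They proved that proportionality is compatible with a tight factor of $3/2$. They also considered \emph{$\alpha$-envy-freeness}, under which a machine multiplies its own load by $\alpha<1$ before comparing itself with the others. They showed that the lower-bound argument of~\cite{CFFKO12} does not extend to this notion, and they left the following question open.\footnote{See Sections 1.1 and 6 of the June 2026 version of~\cite{FGNP25}.}
\begin{quote}
Is there a constant $\alpha<1$ for which $\alpha$-envy-freeness is compatible with a constant-factor approximation of the optimal makespan?
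\end{quote}
To our knowledge, the best published guarantee for any $\alpha\in(0,1)$ is the $O(\log m)$ bound inherited from exact envy-freeness.

We settle this question. For every $\alpha\in(0,1)$, the worst-case ratio between the best $\alpha$-envy-free makespan and the optimal makespan is exactly $1/(1-\alpha)$ (Theorem~\ref{thm:main}). For instance, $0.9$-envy-freeness costs a factor of $10$, however many machines there are. \\

\noindent
{\bf Pure Markets for Envy-Free Scheduling.} Barman and Krishnamurthy~\cite{BK19} call a Fisher market \emph{pure} if it has an integral equilibrium. They showed that any market becomes pure once each budget is changed by at most the price of one good. The prices are not changed, so they continue to certify properties of the integral allocation. We carry this idea over to a market in which machines compete for jobs and capacities play the role of budgets (Theorem~\ref{thm:pure}).

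The result is a polynomial-time conversion of an arbitrary schedule into an $\alpha$-envy-free one. The makespan grows by a factor of at most $\frac{1}{1-\alpha}+3$, and the total cost does not grow. Starting from the schedule of~\cite{LST90} gives a $\bigl(\frac{2}{1-\alpha}+6\bigr)$-approximation. We also show that factors below $\frac{3}{2(1-\alpha)}$ are NP-hard (Theorem~\ref{thm:hard}). Hence, as $\alpha\to1$, the computational gap that remains is the classical one between $3/2$ and $2$.

The conversion extends to all monotone symmetric norms of the load vector (Corollary~\ref{cor:norms}). It does need additive costs: one machine with a submodular cost function suffices to rule out every constant factor (Appendix~\ref{app:example}). \\

\noindent
{\bf Our Techniques:} We begin with a schedule of small makespan and treat each of its bundles as a single job, whose \emph{home} is the machine that held it. The jobs are offered to machines of equal capacity, and the price of a job may not exceed its cost at home. The ceilings serve two purposes. First, they keep every sold job small, so rounding the equilibrium changes each load only slightly. Second, an unsold job can be returned to its home, since that machine either finds the ceiling price adequate or is nearly full. A nearly full machine has a large load, and the discount on this load covers the extra job.

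The equilibrium assigns to every machine a rate at which it converts price into load. We pay each machine its discounted load plus a bonus that is logarithmic in this rate. With these payments the rounding error enters only at second order, which is why the leading constant is optimal. To remove the additive term, we make the perturbation of the capacities one-sided, using an ascending auction. \\

\noindent
{\bf Additional Related Work:} Our rounding step is that of~\cite{BK19}. It is related to the roundings of Lenstra et al.~\cite{LST90} and of Shmoys and Tardos~\cite{ST93}, and we need the fact that it bounds each load from below as well as from above. Our auction is in the style of Bertsekas~\cite{B88}. The idea of raising prices while keeping integral bundles balanced up to one item comes from Barman, Krishnamurthy, and Vaish~\cite{BKV18} and Freeman et al.~\cite{FSVX19}.

Cohen et al.~\cite{CFFKO12} proved that envy-freeness costs nothing when jobs are divisible, by comparing sums and products of cost ratios along a cycle. Our logarithmic payments can be seen as a dual form of that argument. Our lower bound borrows from their construction the idea of shifting bundles along a chain of machines that ends at an idle, expensive one. Feldman et al.~\cite{FGNP25} obtained the factor $1/(1-\alpha)$ for a variant called cyclic envy-freeness, which they introduced to capture the particular shift used in~\cite{CFFKO12}. We show that the same factor suffices when all pairs of machines are compared.

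A separate line of work bounds the payments that envy-freeness requires, without regard to the makespan~\cite{HS19,BDNSV20}. Throughout, we take the costs to be known. Truthful deterministic mechanisms~\cite{NR01} cannot guarantee a factor below $m$~\cite{CKK23}.

\section{Notation and Preliminaries}
An instance consists of machines $[m]=\{1,\dots,m\}$, a finite set of jobs, and a cost $c_{i,j}\ge0$ for each machine $i$ and job $j$. Costs are additive: $c_i(S):=\sum_{j\in S}c_{i,j}$. A \emph{schedule} $A=(A_1,\dots,A_m)$ is a partition of the jobs. The \emph{load} of machine $i$ is $c_i(A_i)$, the \emph{makespan} is the largest load, and the \emph{total cost} is the sum of the loads. We write $\OPT$ for the minimum makespan. In algorithmic statements all inputs, including $\alpha$, are rational.

\begin{proposition}[Lenstra, Shmoys, and Tardos~\cite{LST90}]\label{prop:lst}
A schedule with makespan at most $2\,\OPT$ can be computed in polynomial time. On instances with positive integer costs, it is NP-hard to distinguish $\OPT\le2$ from $\OPT\ge3$.
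\end{proposition}

\noindent
{\bf Envy-freeness:} Throughout, $\alpha\in(0,1)$ and
\[
T:=\frac{1}{1-\alpha},\qquad\text{so that}\qquad T-1=\alpha T .
\]

\begin{definition}[Approximate Envy-Freeness]
A schedule $A$ with payments $\pi\in\mathbb R^m$ is \emph{$\alpha$-envy-free} if
\begin{equation}\label{eq:ef}
\alpha\,c_i(A_i)-\pi_i\ \le\ c_i(A_k)-\pi_k\qquad\text{for all } i,k\in[m].
\end{equation}
The schedule $A$ is \emph{$\alpha$-envy-freeable} if such payments exist.
\end{definition}

Adding one constant to all the payments preserves~\eqref{eq:ef}, so the payments can be made to cover every load or, alternatively, to sum to zero. The following characterization is due to~\cite{A95,HIMSZ08} in the exact case and to~\cite{FGNP25} in the approximate case. Appendix~\ref{app:claims} contains a proof.

\begin{claim}\label{claim:cycle}
A schedule $A$ is $\alpha$-envy-freeable if and only if every cyclic sequence $i_1,\dots,i_r,i_{r+1}=i_1$ of distinct machines satisfies
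\begin{equation}\label{eq:cycle}
\sum_{t=1}^{r}\Bigl(c_{i_{t+1}}(A_{i_t})-\alpha\,c_{i_t}(A_{i_t})\Bigr)\ \ge\ 0 .
\end{equation}
In that case, suitable payments can be computed in polynomial time.
\end{claim}

\noindent
{\bf Anchored instances:} An instance is \emph{anchored} if its set of jobs is $[m]$ and $h_j:=c_{j,j}\le1$ for every $j$. Machine $j$ is called the \emph{home} of job $j$.

A schedule $B$ with makespan $M>0$ yields an anchored instance: merge each (possibly empty) bundle $B_j$ into one job $j$, and divide all costs by $M$. Every schedule of the anchored instance is a schedule of the original one, and all the quantities $c_i(A_k)$ agree up to the factor $M$. \\

\noindent
{\bf Job markets and equilibria:} A \emph{job market} consists of an anchored instance and a capacity $\Lambda_i\ge0$ for each machine. An outcome specifies the fraction $x_{i,j}\ge0$ of job $j$ that is \emph{sold} to machine $i$, the \emph{unsold} fraction $x_{0,j}\ge0$, a \emph{price} $p_j\ge0$ for each job, and a \emph{rate} $\sigma_i\in(0,1]$ for each machine. We write $p(S):=\sum_{j\in S}p_j$. Prices and rates are \emph{consistent} if
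\[
c_{i,j}\ \ge\ \sigma_i\,p_j\qquad\text{for all machines $i$ and jobs $j$.}
\]
That is, machine $i$ must take on a load of at least $\sigma_i$ for each unit of price that it earns. An outcome $(x,p,\sigma)$ is an \emph{equilibrium} if $(p,\sigma)$ is consistent and the following conditions hold.
\begin{itemize}
\item \emph{Clearing under ceilings:} for every job $j$ we have $\sum_{i=0}^m x_{i,j}=1$ and $p_j\le h_j$. If $x_{0,j}>0$, then $p_j=h_j$.
\item \emph{Best rate:} if $x_{i,j}>0$ for a machine $i$, then $c_{i,j}=\sigma_ip_j$.
\item \emph{Capacity exhaustion:} $\sum_j c_{i,j}x_{i,j}\le\Lambda_i$ for every machine $i$, with equality if $\sigma_i<1$.
\end{itemize}

\begin{definition}[Pure Job Market]
A job market is \emph{pure} if it has an equilibrium in which $x$ is integral.
\end{definition}

An integral equilibrium \emph{induces} a schedule: sold jobs go to their buyers, and each unsold job is \emph{returned} to its home. Note that each machine receives at most one returned job. \\

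\noindent
{\bf Rounding at fixed prices:} We use the rounding of Barman and Krishnamurthy in the following form. Its proof is recalled in Appendix~\ref{app:claims}.

\begin{claim}[\cite{BK19}]\label{claim:round}
Let $x$ be a fractional assignment of items to agents in which every item is fully assigned, and let $p\ge0$ be a price vector. In polynomial time one can give each item $j$ to an agent $i$ with $x_{i,j}>0$, in such a way that the bundle $X_i$ of each agent satisfies
$\bigl|p(X_i)-\sum_jp_jx_{i,j}\bigr|\le\|p\|_\infty$.
\end{claim}

\section{On Pure Markets for Jobs}
This section shows that a job market with equal capacities is always close to a pure one. The distance is at most $1$, however large the capacities and the costs are.

\begin{theorem}\label{thm:pure}
Given an anchored instance and a number $\lambda>0$, we can compute in polynomial time capacities $\Lambda'$ and an outcome $(x',p,\sigma)$ such that
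\begin{itemize}
\item $(x',p,\sigma)$ is an integral equilibrium of the job market with capacities $\Lambda'$;
\item $|\Lambda'_i-\lambda|\le1$ for every machine $i$.
\end{itemize}
\end{theorem}

\subsection{Rounding Algorithm}
The algorithm finds a fractional equilibrium by solving the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize}\quad & \sum_{i\in[m]}\sum_{j}c_{i,j}x_{i,j}+\sum_jh_jx_{0,j}\\
\text{subject to}\quad & \sum_{i=0}^m x_{i,j}=1\ \ \text{for all } j,\qquad \sum_jc_{i,j}x_{i,j}\le\lambda\ \ \text{for all } i\in[m],\qquad x\ge0 .
\end{aligned}
\end{equation}
The dual program maximizes $\sum_jp_j-\lambda\sum_iu_i$ subject to $u\ge0$, $p_j\le h_j$, and $p_j\le(1+u_i)c_{i,j}$ for all $i$ and $j$.

\begin{center}
\fbox{\parbox{0.94\textwidth}{
{\bf Algorithm} \Round\\
{\bf Input:} An anchored instance and a number $\lambda>0$.
\begin{enumerate}
\item Compute optimal solutions $x$ of~\eqref{eq:lp} and $(p,u)$ of its dual. Set $\sigma_i\leftarrow1/(1+u_i)$.
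\item Apply Claim~\ref{claim:round} to $x$ and $p$, with agents $0,1,\dots,m$. Let $X_0,X_1,\dots,X_m$ be the resulting bundles and $x'$ their incidence matrix.
\item Set $\Lambda'_i\leftarrow c_i(X_i)$ if $\sigma_i<1$, and $\Lambda'_i\leftarrow\max\{\lambda,c_i(X_i)\}$ if $\sigma_i=1$.
\end{enumerate}
{\bf Output:} The capacities $\Lambda'$ and the outcome $(x',p,\sigma)$.}}
\end{center}

\subsection{Proof for Theorem~\ref{thm:pure}}
Every step of \Round{} takes polynomial time. We first check the fractional outcome, then the integral one, and finally the capacities.

\begin{lemma}\label{lem:frac}
The outcome $(x,p,\sigma)$ is an equilibrium of the job market in which every capacity equals $\lambda$.
\end{lemma}
\begin{proof}
Program~\eqref{eq:lp} is feasible, since all jobs can be left unsold, and its objective is nonnegative. Hence it and its dual have optimal solutions. Dual optimality forces $p_j=\min\{h_j,\min_i c_{i,j}/\sigma_i\}$. So $0\le p_j\le h_j$, and $(p,\sigma)$ is consistent. Complementary slackness gives the remaining conditions: $x_{0,j}>0$ implies $p_j=h_j$; for a machine $i$, $x_{i,j}>0$ implies $c_{i,j}=\sigma_ip_j$; and $\sigma_i<1$ implies that the capacity constraint of $i$ is tight.
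\end{proof}

\begin{lemma}\label{lem:int}
The outcome $(x',p,\sigma)$ is an integral equilibrium of the job market with capacities $\Lambda'$.
\end{lemma}
\begin{proof}
Prices and rates are unchanged, every job is assigned, and the support of $x'$ lies in that of $x$. So consistency, clearing, and the best-rate condition follow from Lemma~\ref{lem:frac}. Capacity exhaustion holds by the choice of $\Lambda'$.
\end{proof}

\begin{lemma}\label{lem:near}
Every machine $i$ satisfies $|\Lambda'_i-\lambda|\le1$.
\end{lemma}
\begin{proof}
The ceilings give $\|p\|_\infty\le1$. By the best-rate condition and Claim~\ref{claim:round},
\[
\Bigl|c_i(X_i)-\sum_jc_{i,j}x_{i,j}\Bigr|=\sigma_i\Bigl|p(X_i)-\sum_jp_jx_{i,j}\Bigr|\le1 .
\]
The fractional load $\sum_jc_{i,j}x_{i,j}$ is at most $\lambda$, and it equals $\lambda$ when $\sigma_i<1$. The bound follows in both cases of Step~3.
\end{proof}

Lemmas~\ref{lem:int} and~\ref{lem:near} together prove Theorem~\ref{thm:pure}.

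\subsection{An Extension of Theorem~\ref{thm:pure}}
Rounding can move a load in either direction. For the exact constant we need loads that never exceed the capacity and, on machines of rate below $1$, miss it by at most one sold job. We achieve this by lowering the ceilings to $\alpha h_j$ and letting the rates adapt to an integral schedule.

\begin{theorem}\label{thm:onesided}
For every anchored instance and every $\delta\in(0,1-\alpha]$, there exist a schedule $A$ and a consistent pair $(p,\sigma)$ such that
\begin{itemize}
\item every load is at most $T$, and every job $j$ costs at most $h_j$ on its machine;
\item if $\sigma_i=1$, then $(1+\delta)\,p(A_i)\ge\alpha\,c_i(A_i)$;
\item if $\sigma_i<1$, then $(1+\delta)\,\sigma_i\,p(A_i)\ge\alpha T$.
\end{itemize}
\end{theorem}

In the algorithm below, the prices are always determined by the current rates through
\[
p_j:=\min\Bigl\{\alpha h_j,\ \min_{i\in[m]}\frac{c_{i,j}}{\sigma_i}\Bigr\}.
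\]
Thus $(p,\sigma)$ is consistent at all times. To \emph{place} job $j$ means the following. If $p_j=\alpha h_j$, return $j$ to its home. Otherwise, sell $j$ to a machine $i$ with $c_{i,j}=\sigma_ip_j$. The load of a machine counts both its sold jobs and its returned job.

\begin{center}
\fbox{\parbox{0.94\textwidth}{
{\bf Algorithm} \Ascend\\
{\bf Input:} An anchored instance and the parameters $\alpha$ and $\delta$.
\begin{enumerate}
\item Set $\sigma_i\leftarrow1$ for every machine $i$, and place every job.
\item While some machine $i$ has load greater than $T$:
\begin{enumerate}
\item if $i$ holds a sold job $j$ with $c_{i,j}>\sigma_ip_j$, remove $j$ from $i$ and place it again;
\item otherwise, set $\sigma_i\leftarrow\sigma_i/(1+\delta)$.
\end{enumerate}
\end{enumerate}
{\bf Output:} The current schedule $A$, the prices $p$, and the rates $\sigma$.}}
\end{center}

\begin{claim}\label{claim:inv}
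The following statements hold after Step~1 of \Ascend{} and after every iteration of Step~2.
\begin{enumerate}
\item[\rm(I1)] Every returned job $j$ has $p_j=\alpha h_j$.
\item[\rm(I2)] Every sold job $j$ held by a machine $i$ has $c_{i,j}\le(1+\delta)\sigma_ip_j$.
\item[\rm(I3)] Every machine $i$ with $\sigma_i<1$ has load greater than $T-(1+\delta)\alpha\sigma_i$.
\end{enumerate}
\end{claim}
\begin{proof}
Rates never increase, so prices never decrease. A price that reaches its ceiling therefore stays there, which gives (I1).

When $j$ is sold to $i$, we have $c_{i,j}=\sigma_ip_j$. After that, (I2) can only be endangered by a decrease of $\sigma_i$. Just before such a decrease, every sold job on $i$ satisfies $c_{i,j}=\sigma_ip_j$. Hence (I2) still holds after dividing $\sigma_i$ by $1+\delta$.

Statement (I3) can only be endangered by an iteration that selects $i$, and then the load of $i$ exceeds $T$. Step~2(b) leaves this load unchanged. Step~2(a) lowers it by at most $c_{i,j}$, and (I2) gives $c_{i,j}\le(1+\delta)\sigma_ip_j\le(1+\delta)\alpha\sigma_i$.
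\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
We first show that \Ascend{} terminates. Just before $\sigma_i$ is decreased, machine $i$ holds at most $m$ sold jobs, each of cost $\sigma_ip_j\le\alpha\sigma_i$, and at most one returned job, of cost at most $1$. Its load exceeds $T$, so $m\alpha\sigma_i>T-1=\alpha T$ and therefore $\sigma_i>1/m$. Hence each rate is decreased at most $1+\log_{1+\delta}m$ times. While the rates are fixed, a job that has been placed does not qualify for Step~2(a) again. So at most $m$ iterations of Step~2(a) occur in a row.

At termination every load is at most $T$. Since $\delta\le1-\alpha$, we have $(1+\delta)\alpha\le1$. By (I2), a sold job $j$ thus costs at most $(1+\delta)\alpha h_j\le h_j$, and a returned job costs exactly $h_j$.

Fix a machine $i$. Let $d\in[0,1]$ be the cost of its returned job, with $d=0$ if there is none, and put $s:=(1+\delta)\alpha\sigma_i\le1$. By (I1) and (I2),
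\begin{equation}\label{eq:earn}
(1+\delta)\,\sigma_i\,p(A_i)\ \ge\ \bigl(c_i(A_i)-d\bigr)+sd .
\end{equation}
If $\sigma_i=1$, then $s\ge\alpha$, so the right-hand side is at least $\alpha\,c_i(A_i)$. If $\sigma_i<1$, then (I3) shows that the right-hand side is at least
\[
(T-s)-(1-s)d\ \ge\ (T-s)-(1-s)\ =\ T-1\ =\ \alpha T. \qedhere
\]
\end{proof}

\section{Pure Markets for Envy-Free Scheduling}
We now turn prices and rates into payments and derive the main result.

\begin{theorem}[Main Result]\label{thm:main}
Let $\alpha\in(0,1)$ and $T=1/(1-\alpha)$. Let $B$ be a schedule with makespan $M$ in an instance with additive costs.
\begin{enumerate}
\item[\rm(i)] There is an $\alpha$-envy-freeable schedule with makespan at most $T\cdot M$ and total cost at most that of $B$.
\item[\rm(ii)] Given $B$, we can compute in polynomial time an $\alpha$-envy-free schedule, with payments, that has makespan at most $(T+3)\cdot M$ and total cost at most that of $B$.
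\item[\rm(iii)] For every $K<T$, there is an instance in which every $\alpha$-envy-freeable schedule has makespan greater than $K\cdot\OPT$.
\end{enumerate}
\end{theorem}

Taking $B$ to be optimal, parts (i) and (iii) show that the price of $\alpha$-envy-freeness is exactly $1/(1-\alpha)$. Part (iii) is proved in Section~\ref{sec:lower}. Parts (i) and (ii) both rely on the following lemma.

\begin{lemma}\label{lem:pay}
Let $A$ be a schedule, let $(p,\sigma)$ be consistent, and let $\beta\in(0,1)$ and $\Gamma>0$. Suppose that every machine $k$ satisfies one of the following conditions:
\begin{enumerate}
\item[\rm(L)] $\sigma_k=1$ and $\beta\,c_k(A_k)\le\min\{p(A_k),\Gamma\}$;
\item[\rm(H)] $p(A_k)>0$ and $\beta\,c_k(A_k)\le\Gamma\bigl(1+\ln(\sigma_k\,p(A_k)/\Gamma)\bigr)$.
\end{enumerate}
Then $A$ is $\beta$-envy-free under the payments $\pi_k:=\beta\,c_k(A_k)+\Gamma\ln(1/\sigma_k)$.
\end{lemma}
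\begin{proof}
Fix machines $i$ and $k$. Write $\rho:=\sigma_i/\sigma_k$, $a:=\sigma_k\,p(A_k)$, and $w:=\beta\,c_k(A_k)$. With the stated payments, the inequality $\beta\,c_i(A_i)-\pi_i\le c_i(A_k)-\pi_k$ is equivalent to $c_i(A_k)\ge w+\Gamma\ln\rho$. Consistency and additivity give $c_i(A_k)\ge\sigma_i\,p(A_k)=\rho a$. So it suffices to prove that $\rho a\ge w+\Gamma\ln\rho$. In both cases we use $t\ge1+\ln t$ for $t>0$.
\begin{itemize}
\item If $k$ satisfies (L), then $\rho\le1$, $w\le a$, and $w\le\Gamma$. Hence
\[
\rho a\ \ge\ w-(1-\rho)w\ \ge\ w-(1-\rho)\Gamma\ \ge\ w+\Gamma\ln\rho .
\]
\item If $k$ satisfies (H), then
\[
\rho a\ \ge\ \Gamma\bigl(1+\ln(\rho a/\Gamma)\bigr)\ =\ \Gamma\bigl(1+\ln(a/\Gamma)\bigr)+\Gamma\ln\rho\ \ge\ w+\Gamma\ln\rho . \qedhere
\]
\end{itemize}
\end{proof}

If $M=0$, then $B$ is envy-free with zero payments and there is nothing to prove. So in the next two proofs we pass to the anchored instance given by $B$. There $M=1$, and the total cost of $B$ is $\sum_jh_j$.

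\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Theorem~\ref{thm:pure} with $\lambda:=T+1$, and let $A$ be the induced schedule. Let $b_k$ be the cost of the jobs sold to machine $k$. Then
\[
b_k\le\Lambda'_k\le\lambda+1\qquad\text{and}\qquad c_k(A_k)\le b_k+1\le T+3 .
\]
A job $j$ sold to $k$ costs $\sigma_kp_j\le h_j$, and a returned job $j$ costs $h_j$. So the total cost is at most $\sum_jh_j$. It remains to verify the hypothesis of Lemma~\ref{lem:pay} with $\beta=\alpha$ and $\Gamma=\lambda$.
\begin{itemize}
\item Suppose that $\sigma_k=1$ and $c_k(A_k)\le\lambda$. Each job in $A_k$, whether sold or returned, has price equal to its cost on $k$. Hence $p(A_k)=c_k(A_k)$, and (L) holds.
\item In every other case $b_k\ge\lambda-1=T$. Indeed, if $\sigma_k<1$ then $b_k=\Lambda'_k\ge\lambda-1$, and if $c_k(A_k)>\lambda$ then $b_k>\lambda-1$. Thus $b_k=\lambda+t$ with $|t|\le1$. The best-rate condition gives $\sigma_k\,p(A_k)\ge b_k>0$. Since $\lambda\ge2$ and $\ln(1+s)\ge s-s^2$ for $s\ge-1/2$, we get
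\[
\lambda\Bigl(1+\ln\frac{\sigma_k\,p(A_k)}{\lambda}\Bigr)\ \ge\ \lambda+t-\frac{t^2}{\lambda}\ \ge\ b_k-\frac1\lambda .
\]
Finally, $1/\lambda<1-\alpha$ and $(1-\alpha)b_k\ge1$, so
\[
b_k-\frac1\lambda\ \ge\ \alpha b_k+1-(1-\alpha)\ =\ \alpha(b_k+1)\ \ge\ \alpha\,c_k(A_k).
\]
Hence (H) holds.
\end{itemize}
Therefore $A$ is $\alpha$-envy-freeable. Claim~\ref{claim:cycle} provides rational payments in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $\delta\in(0,1-\alpha]$ and take $(A,p,\sigma)$ from Theorem~\ref{thm:onesided}. The makespan of $A$ is at most $T$ and its total cost is at most $\sum_jh_j$. Put $\beta:=\alpha/(1+\delta)$ and $\Gamma:=\beta T$. Then $\beta\,c_k(A_k)\le\Gamma$ for every machine $k$.

If $\sigma_k=1$, then $p(A_k)\ge\beta\,c_k(A_k)$, so (L) holds. If $\sigma_k<1$, then $\sigma_k\,p(A_k)\ge\Gamma$, so the right-hand side of (H) is at least $\Gamma$ and (H) holds. By Lemma~\ref{lem:pay}, $A$ is $\frac{\alpha}{1+\delta}$-envy-freeable.

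Now let $\delta$ tend to $0$. There are finitely many schedules, so one schedule $A$ arises for arbitrarily small values of $\delta$. It satisfies~\eqref{eq:cycle} with $\alpha/(1+\delta)$ in place of $\alpha$ for all these values, and hence it satisfies~\eqref{eq:cycle} itself. By Claim~\ref{claim:cycle}, $A$ is $\alpha$-envy-freeable.
\end{proof}

Part (ii), applied to the schedule of Proposition~\ref{prop:lst}, gives the algorithmic answer to the question of~\cite{FGNP25}.

\begin{corollary}\label{cor:poly}
An $\alpha$-envy-free schedule with payments and with makespan at most $\bigl(\frac{2}{1-\alpha}+6\bigr)\OPT$ can be computed in polynomial time.
\end{corollary}

Next, we use the bound on the total cost to handle other objectives. Write $\ell(A)\in\mathbb R^m$ for the vector of loads of a schedule $A$.

\begin{corollary}\label{cor:norms}
For every schedule $B$ there is an $\alpha$-envy-freeable schedule $A$ such that $\|\ell(A)\|\le5\lceil T\rceil\,\|\ell(B)\|$ for all monotone symmetric norms simultaneously. With $T+3$ in place of $T$, such a schedule can be computed from $B$ in polynomial time.
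\end{corollary}
\begin{proof}
Let $M$ be the makespan of $B$. Bundles of load zero stay where they are, with zero payments. For each integer $s\ge0$, let class $s$ consist of the bundles of $B$ whose load lies in $(2^{-s-1}M,\,2^{-s}M]$. At most $m$ classes are nonempty. Apply Theorem~\ref{thm:main}(i) separately to the jobs of each nonempty class, using all $m$ machines. Let $A$ be the union of the resulting schedules, and add up the payments. Since~\eqref{eq:ef} is preserved under sums, $A$ is $\alpha$-envy-free.

Let $\Top_k(A)$ be the sum of the $k$ largest loads of $A$, padding the load vector with zeros if necessary. Put $q:=\lceil T\rceil$, fix $k\in[m]$, and let $t$ be the $(qk)$-th largest load of $B$.
\begin{itemize}
\item A class with $2^{-s}M>2t$ contains only bundles of load greater than $t$. So the jobs of all these classes cost at most $\Top_{qk}(B)$ in total under $B$, and hence also under $A$.
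\item The classes with $2^{-s}M\le2t$ contribute at most $T\cdot4t$ to each load of $A$, by summing a geometric series. On any $k$ machines they contribute at most $4qkt\le4\Top_{qk}(B)$.
\end{itemize}
Hence $\Top_k(A)\le5\Top_{qk}(B)\le5q\,\Top_k(B)$ for every $k$. Monotone symmetric norms respect this weak majorization~\cite{MOA11}, which gives the stated bound. The algorithmic version follows in the same way from Theorem~\ref{thm:main}(ii).
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}
We describe a construction that multiplies the makespan of a given instance by almost $T$ once $\alpha$-envy-freeness is imposed. It yields Theorem~\ref{thm:main}(iii) and also the hardness result in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:amplify}
Fix $\alpha\in(0,1)$, an integer $\theta\ge1$, and a rational $K$ with $1\le K<\theta T$. From any instance $\I$ with positive integer costs, we can construct in polynomial time an instance $\I'$ such that
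\begin{itemize}
\item $\OPT(\I')\le\OPT(\I)$;
\item if $\OPT(\I)\ge\theta$, then every $\alpha$-envy-freeable schedule of $\I'$ has makespan greater than $K$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a rational $\eta\in(0,1)$ such that $\gamma:=(1-\eta)\theta-(1-\alpha)K$ is positive. Put $R:=\lfloor K/\eta\rfloor$, and choose an integer $L$ with $(L-1)\gamma>(K+1)R$.

The instance $\I'$ consists of disjoint copies of $\I$, arranged in levels $1,\dots,L$, and one extra machine $o$ that belongs to no level. Level $L$ has one copy. For $t<L$, level $t$ has $1+R\,m_{>t}$ copies, where $m_{>t}$ is the number of machines in the levels above $t$. The cost of a job is
\begin{itemize}
\item the same as in $\I$, on a machine of its own copy;
\item $\eta$, on every machine of a higher level;
\item $K+1$, on every other machine, including $o$.
\end{itemize}
Since $R$ and $L$ are constants, the size of $\I'$ is polynomial in that of $\I$. Scheduling each copy on its own machines shows that $\OPT(\I')\le\OPT(\I)$.

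Suppose that $\OPT(\I)\ge\theta$, and let $A$ be any schedule of $\I'$ with makespan at most $K$. Then $A_o=\emptyset$, and every job is in its own copy or in a higher level. All costs are at least $\eta$, so each machine holds at most $R$ jobs. Hence every level $t$ contains a copy none of whose jobs is in a higher level. That copy is scheduled on its own machines, so one of them, say $i_t$, has a load $v_t\ge\theta$ from jobs of the copy. There are at most $v_t$ such jobs on $i_t$, because their costs are positive integers. All other jobs on $i_t$ come from lower levels, and their total cost $w_t$ is at most $K-v_t$.

For $t<L$, every job held by $i_t$ costs $\eta$ on $i_{t+1}$. Therefore
\begin{align*}
c_{i_{t+1}}(A_{i_t})-\alpha\,c_{i_t}(A_{i_t})
&\le(\eta v_t+w_t)-\alpha(v_t+w_t)\\
&\le(\eta-\alpha)v_t+(1-\alpha)(K-v_t)\\
&=(1-\alpha)K-(1-\eta)v_t\ \le\ -\gamma .
\end{align*}
In addition, $c_o(A_{i_L})\le(K+1)R$ and $c_{i_1}(A_o)=0$. Along the cycle $i_1,\dots,i_L,o$, the sum in~\eqref{eq:cycle} is thus at most $-(L-1)\gamma+(K+1)R<0$. By Claim~\ref{claim:cycle}, $A$ is not $\alpha$-envy-freeable.
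\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By increasing $K$, we may assume that it is rational and that $1\le K<T$. Apply Lemma~\ref{lem:amplify} with $\theta=1$ to the instance with one machine and one job of cost $1$. Then $\OPT(\I')\le1$, while every $\alpha$-envy-freeable schedule of $\I'$ has makespan greater than $K$.
\end{proof}

\appendix

\section{Proofs of Claims~\ref{claim:cycle} and~\ref{claim:round}}\label{app:claims}
Neither claim is new. We include the proofs to keep the paper self-contained.

\begin{proof}[Proof of Claim~\ref{claim:cycle}]
Condition~\eqref{eq:ef} is the system of difference constraints $\pi_k-\pi_i\le c_i(A_k)-\alpha\,c_i(A_i)$. Give the arc $(i,k)$ the right-hand side as its length. The system is feasible if and only if no simple cycle has negative length, and in that case shortest-path distances give a solution in polynomial time. The sum in~\eqref{eq:cycle} is the length of the cycle that visits $i_1,\dots,i_r$ in reverse order.
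\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:round}]
Give each item of price zero to any agent that holds a positive fraction of it. For the other items, consider the bipartite graph with an edge of weight $p_jx_{i,j}$ whenever $x_{i,j}>0$. Let $e_i$ be the total weight at agent $i$. If the graph has a cycle, alternately raise and lower the weights along it by a common amount until some edge vanishes. This preserves the total weight at every vertex. Repeating the step turns the graph into a forest.

Root each tree at an agent. An item that is a leaf is held entirely by its parent, and we give it to that agent. Then process the agents from the roots downward. When its turn comes, agent $i$ has its leaf items and possibly its parent item. It scans its other child items and takes each one that keeps the price of its bundle at most $e_i$. An item that it declines is given to any child of that item.

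If $i$ takes an item during the scan, then $p(X_i)\le e_i$. Otherwise it has only its leaf items and possibly its parent item, so $p(X_i)\le e_i+\|p\|_\infty$. If $i$ declines an item, then $p(X_i)>e_i-\|p\|_\infty$. Otherwise it has all its neighbors except possibly its parent item, so $p(X_i)\ge e_i-\|p\|_\infty$.
\end{proof}

\section{Hardness of Finding Approximately Envy-Free Schedules}\label{app:hard}
The factor $T$ of Theorem~\ref{thm:main}(i) cannot be attained efficiently.

\begin{theorem}\label{thm:hard}
Fix $\alpha\in(0,1)$ and $r<\frac{3}{2(1-\alpha)}$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always returns an $\alpha$-envy-freeable schedule with makespan at most $r\cdot\OPT$.
\end{theorem}
\begin{proof}
We may assume that $r$ is rational and $r\ge1$. Given an instance $\I$ with positive integer costs, apply Lemma~\ref{lem:amplify} with $\theta=3$ and $K=2r<3T$, and run the algorithm on $\I'$. If $\OPT(\I)\le2$, then $\OPT(\I')\le2$, so the output has makespan at most $K$. If $\OPT(\I)\ge3$, then the output has makespan greater than $K$. Distinguishing these two cases is NP-hard by Proposition~\ref{prop:lst}.
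\end{proof}

\section{An Example with a Submodular Cost}\label{app:example}
This section shows that Theorem~\ref{thm:main}(i) fails if even one machine has a nonadditive cost. The proof of Claim~\ref{claim:cycle} does not use additivity, so that claim remains available.

Fix $\alpha\in(0,1)$ and an integer $K\ge1$. Put $\eta:=\alpha/2$ and $N:=\lceil(K+2)/\eta\rceil$, and let $L$ be the least integer with $(L-1)\eta>K+1$. For $t=1,\dots,L$, level $t$ has $N^{L-t}$ machines, each with a job of its own. These machines have additive costs. The machine's own job costs $1$, a job from $d\ge1$ levels below costs $\eta^d$, and every other job costs $K+1$. One extra machine $o$ has cost $K+1$ for every nonempty set of jobs, which is a monotone submodular function. Keeping every job on its own machine gives makespan $1$.

Let $A$ be a schedule with makespan at most $K$. Then $A_o=\emptyset$, and each job is on its own machine or in a higher level. The number of jobs of level $t$ that lie in higher levels is at most
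\[
\sum_{d=1}^{L-t}N^{L-t-d}\,K\eta^{-d}\ \le\ N^{L-t}K\sum_{d\ge1}(K+2)^{-d}\ =\ \frac{K}{K+1}\,N^{L-t}.
\]
So every level $t$ has a machine $i_t$ that holds its own job. For $t<L$ we have $c_{i_{t+1}}(A_{i_t})=\eta\,c_{i_t}(A_{i_t})$, and therefore
\[
c_{i_{t+1}}(A_{i_t})-\alpha\,c_{i_t}(A_{i_t})=-\eta\,c_{i_t}(A_{i_t})\le-\eta .
\]
Along the cycle $i_1,\dots,i_L,o$, the sum in~\eqref{eq:cycle} is at most $-(L-1)\eta+K+1<0$. Hence $A$ is not $\alpha$-envy-freeable.

For fixed $\alpha$ and large $K$, the instance has $m=2^{O(K\log K)}$ machines. Thus a single submodular machine forces a factor of $\Omega(\log m/\log\log m)$, for every constant $\alpha$.

\end{document}
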